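# Equivalence of the homotopy theory of topological spaces and that of a finitely based variety of algebras

Claude

*Autonomous unpublished manuscript*

**Introduction :**

Tamsamani [Ti] proved that weak n-groupoids and n-truncated spaces have the same homotopy category. In his n-groupoids composites exist, but they are not given by operations. One would like a definition of the same kind as that of a group or a ring: one set, finitely many everywhere defined operations, and finitely many identities. A class of algebras so defined is a *finitely based variety*.

Two things seem to forbid such a definition. There are new coherence laws in every dimension, and composition is a partial operation already in dimension one. We show that it exists nevertheless.

**Theorem (0) :** *There is an explicit finitely based variety 𝒱_∞, with 22 unary operations and one ternary operation, and for each integer n ≥ 0 a subvariety 𝒱_n defined by one further identity. Each algebra X has a simplicial nerve NX, whose sets of simplices and operators are given by unary terms. For 0 ≤ n ≤ ∞:*

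*(i) Up to isomorphism, the nerves of the algebras of 𝒱_n are exactly the Kan complexes if n = ∞, and exactly the n-hypergroupoids if n < ∞.*

*(ii) 𝒱_n is a combinatorial model category whose fibrations and weak equivalences are created by N. All its objects are fibrant. The functor N is a right Quillen equivalence to simplicial sets with the model structure for n-types (the usual one if n = ∞).*

*(iii) The realization X ↦ |NX| and a Poincaré algebra functor Π_n induce inverse equivalences between the homotopy categories of 𝒱_n and of n-truncated spaces.*

*Moreover, for every metrizable absolute neighbourhood retract T, the set of continuous maps from the Hilbert cube to T carries a structure of 𝒱_∞-algebra whose nerve is the singular complex of T.*

Thus one finite list of identities yields fillers for all horns, in all dimensions. Also, the quotient of such an ∞-groupoid by any congruence is again an ∞-groupoid.

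Paragraph (5) treats non-invertible cells. We prove that quasi-categories have no such description by total operations. Once a single partial operation is allowed, (∞,n)-categories have a finite axiomatization for every n ≤ ω.

The proof of the Theorem has three steps. First we construct a finitely presented monoid M in which every simplex appears as an idempotent. Next we put a relative Mal'cev operation on the paths of an M-set and show that it fills all horns. Finally we show that this operation can be lifted along any fibration, so that adding it freely does not change the homotopy type.

The closest earlier models are the algebraic Kan complexes of Nikolaus [Ni] and Grothendieck's ∞-groupoids, for which the homotopy hypothesis is proved in the preprint [OA]. Both have infinitely many sorts and infinitely many partial operations. Barton and Commelin [BC] model spaces by a coherent topos with all objects fibrant. I know of no earlier model with all objects fibrant by a variety, or by a finite list of axioms. Our operations are not globular, and we make no claim that a Grothendieck coherator is finitely presented.

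Several ideas are borrowed.

- The pairing used in M is due to Jónsson and Tarski [JT]. The monoid of a bare pairing is finitely presented by work of Thompson and of de Witt–Elliott [DE].
- Simplices appear as retracts of cubes in [Sa].
- Our filling procedure adapts Moore's, in its Mal'cev form [CKP], [JP]. A Mal'cev operation on the space itself forces π₁ to be abelian, which is why ours lives on paths.
- The use of one operation uniform in parameters is suggested by cubical type theory [CCHM].
- Bourke [Bo] lifts algebraic structure along fibrations to obtain Quillen equivalences.

We allow the empty algebra. An *n-equivalence* is a map which is bijective on π₀, and on π_i for i ≤ n at all base points. The model structure for n-types has the monomorphisms as cofibrations and the n-equivalences as weak equivalences.

## (1).— SOME RESULTS ON KAN COMPLEXES AND MODEL CATEGORIES :

We use three known results.

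(a) (Joyal) A simplicial set with fillers for the horns Λ^q_k, 0 ≤ k < q, is a Kan complex ([Lu], 1.2.5.1).

(b) Every homotopy type is represented by a minimal Kan complex, that is, one in which simplices homotopic relative to their boundary are equal ([My], §9).

(c) Let U be a right adjoint from a locally presentable category to a cofibrantly generated model category. Define fibrations and weak equivalences in its source by applying U. If every map with the left lifting property against fibrations is a weak equivalence, one obtains a combinatorial model category ([Hi], 11.3.2).

**Definition (1.1) :** An *n-hypergroupoid* is a Kan complex in which the horns Λ^q_0 have unique fillers for q > n. For n = ∞ this just means a Kan complex.

An n-hypergroupoid is an n-type, since a q-simplex with constant boundary is constant for q > n. The next lemma shows that all its horns of dimension > n have unique fillers, which is the definition of Duskin and Glenn [Gl].

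**Lemma (1.2) :** *Let H be an n-hypergroupoid, n < ∞, and let A ⊂ B be an anodyne inclusion such that A contains the (n−1)-skeleton of B. Then every map A → H extends uniquely to B. In particular H^{Δ¹} is an n-hypergroupoid.*

**Proof :** Two extensions are homotopic relative to A. Hence their values x, y on an n-simplex of B are homotopic relative to the boundary. In the boundary of s₀x, replace the face d₀ by y. The new boundary is homotopic to the old one, so it bounds a simplex z. As z and s₀x fill the same horn Λ^{n+1}_0, they are equal, and x = y.

Simplices of dimension > n are determined by their faces, so the two extensions agree. For the last assertion take Λ^q_0 × Δ¹ ⊂ Δ^q × Δ¹. ◊

**Lemma (1.3) :** *Every map u : K → H to an n-hypergroupoid factors as an n-equivalence K → E followed by a Kan fibration E → H, with E an n-hypergroupoid.*

**Proof :** For n = ∞ this is standard. Otherwise choose an n-equivalence ι : K → K′ to a minimal Kan complex which is an n-type.

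Two fillers of a horn Λ^q_0 in K′ have faces d₀ that are homotopic relative to the boundary, hence equal. If q > n, the fillers themselves are then homotopic relative to the boundary, because π_q = 0, and so they are equal. Thus K′ is an n-hypergroupoid.

Since H is an n-type, there are a map g : K′ → H and a homotopy from gι to u. They define a map from K to the mapping path space E = K′ ×_H H^{Δ¹}, which gives the factorization. By (1.2), E is an n-hypergroupoid. ◊

## (2).— THE MONOID M :

Let 𝒲 be a finitely based variety. Form the variety 𝒲⁺ by adding unary operations l, r, h and a binary operation ⟨ , ⟩. We require that l, r, h be endomorphisms of the 𝒲-structure, and that

l⟨x,y⟩ = x,  r⟨x,y⟩ = y,  ⟨lx,rx⟩ = x,  hhx = lhx = rhx = hlx = hx.

For any W in 𝒲, the power W^ℕ belongs to 𝒲⁺, with (lx)_i = x_{2i}, (rx)_i = x_{2i+1} and (hx)_i = x₀.

Let M = M(𝒲) be the monoid of terms of 𝒲⁺ in one variable, modulo the identities, with product fg = f(g(x)). The map f ↦ (lf, rf) is a bijection M → M². Iterating it gives a bijection M ≅ M^q for each q ≥ 1, with projections p₁, …, p_q ∈ M.

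**Proposition (2.1) :** *The monoid M is finitely presented.*

**Proof :** Let S consist of l, r, h, of the elements

δ = ⟨1,1⟩,  w = ⟨r,l⟩,  a = ⟨⟨l,lr⟩,rr⟩,  b = ⟨ll,⟨rl,r⟩⟩,

and of ω̄ = ω(p₁,…,p_q) for each operation ω of 𝒲. For a constant we take ω̄ = ω. The formula σ(f) = ⟨l, fr⟩ defines an endomorphism of M, and σσ(f) = bσ(f)a.

Take the alphabet G formed by the letters s and s′, for s ∈ S, where s′ stands for σ(s). On the free monoid on G, define an endomorphism σ by σ(s) = s′ and σ(s′) = bs′a. For words u, v put

τ(u) = wσ(u)w,  ⟨u,v⟩ = τ(u)σ(v)δ.

Let ω(u₁,…,u_q) be ω̄ followed by the iterated pair of u₁, …, u_q. Consider the following relations, all true in M.

(R1) ab = ba = ww = lδ = rδ = ⟨l,r⟩ = 1,  lw = r,  rw = l.

(R2) For g, g₁ ∈ G:

lσ(g) = l,  rσ(g) = gr,  σσ(g) = bσ(g)a,  σ(g)τ(g₁) = τ(g₁)σ(g),  δg = ⟨g,g⟩.

(R3) The formulas defining a and b; the relations ω̄g = ω̄ for each constant ω and each g ∈ G; and t(p₁,…,p_q) = t′(p₁,…,p_q) for each defining identity t = t′ of 𝒲⁺, written with q ≥ 1 variables.

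Let M′ be presented by these finitely many relations u = v together with their images σ(u) = σ(v). We show that the evaluation M′ → M is bijective.

By (R1) and (R2), σσ(u) = bσ(u)a holds in M′ for every word u. Hence σ(u) = σ(v) implies σσ(u) = σσ(v). So σ respects all the defining relations, and σ and τ are endomorphisms of M′.

Their images commute by (R2). The other relations of (R2) then extend to all elements, by induction on word length. We also have lτ(u) = ul and rτ(u) = r. It follows that

l⟨u,v⟩ = u,  r⟨u,v⟩ = v,  ⟨lu,ru⟩ = τ(l)σ(r)⟨u,u⟩ = τ(l)σ(r)δu = u.

Thus M′ carries the operations of 𝒲⁺, and right multiplications preserve them. Every q-tuple has the form (p₁u,…,p_q u), so (R3) shows that M′ belongs to 𝒲⁺. The map t ↦ t(1) is then a monoid homomorphism M → M′, and it is a section of the evaluation.

Its image contains l, r, h and the ω̄, and it is closed under pairing. So it contains δ, w, a, b and each s′ = ⟨l,sr⟩. The section is therefore surjective. ◊

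We now work with right M-sets. Write Q for M acting on itself, so that Q × Q ≅ Q. For an idempotent ε, the retract εM of Q satisfies Hom(εM, X) = Xε. This functor of X preserves limits and colimits. Put I = hM.

**Proposition (2.2) :** *For k ≥ 1, the M-maps I^k → I are exactly the k-ary terms of 𝒲, modulo the identities of 𝒲.*

**Proof :** These maps are the elements h t(hx₁,…,hx_k) of the free 𝒲⁺-algebra on x₁, …, x_k. Let L₀ be the 𝒲-subalgebra generated by the hx_i. It is free on them, as one sees by evaluating at constant sequences in W^ℕ, with W free.

The operations l, r, h fix L₀ pointwise. So the sets defined by L_{j+1} = ⟨L_j, L_j⟩ increase with j, and their union is closed under all operations. Since h⟨y,z⟩ = hy, the operation h maps this union onto L₀. ◊

## (3).— THE VARIETIES 𝒱_n AND THE FUNCTOR N :

In this paragraph and the next, 𝒲 is the variety of bounded distributive lattices, with operations ∧, ∨, ⊥, ⊤. Then G has 22 letters.

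The k-ary lattice terms are the monotone maps [1]^k → [1]. By (2.2), the assignment [1]^k ↦ I^k extends to a fully faithful, product preserving functor on the retracts of the posets [1]^k. These include every [q] and [p] × [q], which we now regard as M-sets. Put

(NX)_q = Hom([q], X).

The functor N preserves limits and colimits, and N[q] = Δ^q. Hence it has a left adjoint L and a right adjoint R, and NL ≅ id ≅ NR.

Put e = ⟨hl, r⟩ and o = ⟨⊥, r⟩.

**Definition (3.1) :** An algebra of 𝒱_∞ is an M-set X with a ternary operation [x,y,z] satisfying

(A1) [x,y,z] = [xe,ye,ze]e,

(A2) [x,y,z]σ(g) = [xσ(g), yσ(g), zσ(g)] for g ∈ G,

(A3) [x,y,z]o = xo,

(A4) [x,y,y] = xe,

(A5) [x,x,z] = [xo,xo,z].

By (2.1) this is a finitely based variety, with one unary operation for each letter of G.

To interpret the axioms, let PX = X^I be the M-set of paths. Its elements are the maps I × Q → X. Thus PX = Xe, and f ∈ M acts on it through σ(f). Let π : PX → X be evaluation at 0 and c : X → PX the constant path map, so that cπ(p) = po.

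Axioms (A1) and (A2) say that the operation is given by an M-map m : (PX)³ → PX. The other three say

(m1) πm(p,q,u) = πp,  (m2) m(p,q,q) = p,  (m3) m(p,p,u) depends only on πp and u.

From (m3) and (m2) we obtain

(m4) m(p,p,u) = m(u,u,u) = u whenever πp = πu.

Informally, m(cx,cx,u) is a path starting at an arbitrary point x, and it equals u when x is the origin of u. This is how a total operation comes to contain the partial composition of paths.

**Proposition (3.2) :** *For X in 𝒱_∞, the nerve NX is a Kan complex.*

**Proof :** By (a) it suffices to fill a horn x : Λ^q_k → NX with k < q. Define a monotone map ρ : [1] × [q] → [q] by ρ(0,k+1) = k and ρ(t,j) = j otherwise.

Let α : [p] → [q] be a simplex of the horn. The image of ρ∘(1×α) lies in im(α) ∪ {k}, which spans a face of the horn. Composing with the value of x on that face gives a map [1] × [p] → X. In this way we obtain a horn y : Λ^q_k → NPX whose evaluation at 1 is x.

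The q-simplex ρ(0,−) omits k+1, so it lies in the horn. Let f be its image under x. Then πy is the restriction of f.

It remains to fill y, whose faces we call y_i. Start from z = cf. Take the indices i in the order 0, …, k−1, q, q−1, …, k+1, and each time replace z by

m(z, s d_i z, s y_i),

where s = s_i if i < k and s = s_{i−1} if i > k.

By (m1), we always have πz = f. The new i-th face is m(d_i z, d_i z, y_i), which equals y_i by (m4).

Suppose j was treated earlier. Then j is not one of the two indices with d_j s = id. The simplicial identities and the equality d_j z = y_j show that d_j s d_i z and d_j s y_i are the same degeneracy of the common face of y_i and y_j. By (m2), the j-th face is unchanged.

At the end z fills y, and its evaluation at 1 fills x. ◊

The M-set X^Q is an algebra too, with operation m^Q. Apply the construction above to its horns Λ^{n+1}_0. Every step is either the ternary operation or precomposition with a map between retracts of Q. So the filler is a fixed term φ_n in the faces.

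**Definition (3.3) :** Let ε be an idempotent with εM ≅ [n+1] × Q. The variety 𝒱_n is defined inside 𝒱_∞ by the identity

xε = φ_n(d₁(xε), …, d_{n+1}(xε)).

Both sides have the same faces d₁, …, d_{n+1}. So the identity holds exactly when every map [n+1] × Q → X is determined by these faces. We call an M-set with this property *n-strict*.

**Lemma (3.4) :** *(i) If X is in 𝒱_n, then NX is an n-hypergroupoid. (ii) If H is an n-hypergroupoid, then RH is n-strict.*

**Proof :** (i) Let q > n. Define μ : [n+1] × [q] → [q] by μ(i,j) = i for i ≤ n and μ(n+1,j) = max(j,n+1). It is monotone, and j ↦ (min(j,n+1), j) is a section. So a simplex x : [q] → X is determined by xμ.

Since [q] is a retract of Q, the map xμ is determined by its faces d₁, …, d_{n+1} in the first variable. On the i-th of these, μ omits the value i. Hence x is determined by d₁x, …, d_{n+1}x.

(ii) A map [n+1] × Q → RH is a map Δ^{n+1} × NQ → H. Apply (1.2) to Λ^{n+1}_0 × NQ ⊂ Δ^{n+1} × NQ. ◊

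## (4).— THE MODEL STRUCTURE AND THE FREE ALGEBRAS :

Fix 0 ≤ n ≤ ∞. Let Y be in 𝒱_n and let E → NY be a Kan fibration, with E an n-hypergroupoid. Form the M-set

Y′ = RE ×_{RNY} Y.

Then NY′ = E. Lifting an M-map A → Y to Y′ is the same as lifting its nerve to E.

**Proposition (4.1) :** *Let X be a subalgebra of Y, possibly empty, and let X → Y′ be an M-map lifting the inclusion. Then Y′ has a structure of 𝒱_n-algebra for which X → Y′ and Y′ → Y are homomorphisms.*

**Proof :** By adjunction, Y′ → Y has the right lifting property against every M-map whose nerve is anodyne. For an inclusion B ⊂ Z of M-sets, the nerve of

(I × B) ∪ ({0} × Z) ⊂ I × Z

is the anodyne inclusion (Δ¹ × NB) ∪ ({0} × NZ) ⊂ Δ¹ × NZ. Consequently the map

κ : PY′ → Y′ ×_Y PY

has the right lifting property against all inclusions of M-sets.

Let Z be the quotient M-set of (PY′)³ in which (p,p,u) is identified with (p′,p′,u) whenever πp = πp′. Denoting images in PY by bars, define

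Z → Y′ ×_Y PY,  (p,q,u) ↦ (πp, m(p̄,q̄,ū)).

This is well defined by (m1) and (m3) in Y.

Regard X as a subset of Y′. Let B ⊂ Z consist of the classes of the triples (p,q,q) and of the triples in (PX)³. Define B → PY′ by sending the former to p and the latter to their image under the operation of X. We check that this is consistent.

- Distinct triples of the form (p,q,q) are never identified.
- Two identified triples of (PX)³ have the same image, by (m3) in X.
- If (p,q,q) is equivalent to a triple of (PX)³, then it lies in (PX)³ itself. Indeed, either the two triples are equal, or p = q is the third entry of the second triple. The two values then agree by (m2) in X.

The maps from B and from Z form a commutative square with κ. A diagonal Z → PY′ gives an M-map (PY′)³ → PY′. It satisfies (m1), (m2) and (m3), extends the operation of X, and covers that of Y.

Finally, for n < ∞, the M-set Y′ ⊂ RE × Y is n-strict by (3.4). So the algebra Y′ lies in 𝒱_n. ◊

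**Proposition (4.2) :** *The functor N creates a combinatorial model structure on 𝒱_n, in which every object is fibrant.*

**Proof :** We apply (c). Every algebra is fibrant by (3.2). Let j : X → Y have the left lifting property against fibrations. Lifting against X → 1 gives a retraction of j, so j is injective.

Factor Nj as NX → E → NY by (1.3). The first map is an n-equivalence between n-types, hence a weak equivalence. By (4.1), the factorization comes from homomorphisms X → Y′ → Y, the second of which is a fibration.

The lifting property of j now gives a section of Y′ → Y under X. So j is a retract of the weak equivalence X → Y′. ◊

Let F_n be the left adjoint of the forgetful functor from 𝒱_n to M-sets.

**Proposition (4.3) :** *For every M-set A, the map NA → NF_nA is an n-equivalence.*

**Proof :** Put Y = F_nA and factor the map as NA → E → NY by (1.3). Give Y′ the structure provided by (4.1), with X empty.

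The map NA → E lifts A → Y to an M-map A → Y′. By freeness this extends to a homomorphism Y → Y′, which is a section of Y′ → Y. Hence NA → NY is a retract of the n-equivalence NA → E. ◊

**Remark (4.4) :** The map I × Q → Q given by (t,x) ↦ t ∧ x contracts NQ. By (4.3), the free algebra on a set therefore has the homotopy type of that set.

## (5).— THE CASE OF HIGHER CATEGORIES :

The functor N preserves surjections. No variety models quasi-categories in this way, however many sorts and identities it has.

**Proposition (5.1) :** *Let U be a functor from a variety to simplicial sets, with left adjoint F. Suppose U preserves surjections and takes its values in quasi-categories. Then the unit K → UFK fails to be a categorical equivalence for K = Δ¹ ⊔ Δ¹ or for K = Λ²₁.*

**Proof :** The map Δ¹ ⊔ Δ¹ → Λ²₁ is a regular epimorphism. So its image under F is surjective, and its image under UF is surjective on edges. If both units were categorical equivalences, the induced functor of homotopy categories [1] ⊔ [1] → [2] would be surjective on isomorphism classes of arrows. But it misses the arrow 0 → 2. ◊

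One partial operation removes this obstruction. Call a category 𝒜 *effective* if it has a terminal object, its objects are numbered, and its sets of arrows are finite, non-empty and computable together with their composition. A *finite presheaf* will mean a non-empty finitely presented one.

**Theorem (5.2) :** *Suppose the presheaves on an effective category 𝒜 carry a cofibrantly generated model structure. Suppose its fibrant objects are characterized by the extension property for a computable sequence (j_k) of trivial cofibrations between finite presheaves.*

*Then there is a one-sorted theory with finitely many operations and equations, and a functor U from its models to presheaves on 𝒜, such that:*

*(i) all the operations are total except one binary operation, whose domain is defined by an equation;*

*(ii) the presheaves UX are, up to isomorphism, exactly the fibrant ones;*

*(iii) U creates a combinatorial model structure on the models and is a right Quillen equivalence.*

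Unlike (3.1), these axioms encode an algorithm, and we prove only their existence. We use the following theorem of Bergstra and Tucker [BT]. Given finitely many computable operations on ℕ, including 0 and the successor, one can add finitely many further operations so that ℕ becomes the initial algebra of a finite set of identities. This remains true after adding finitely many identities that hold in ℕ.

**Proof :** *Step 1: coding the finite presheaves.* Let 𝒦 be the category of finite presheaves, each given by a presentation. Its sets of arrows are finite and computable, and its pushouts and coproducts are computable. Each object has a computable point, since every object of 𝒜 receives a map from the terminal one.

For arbitrary arrows f : S → T and g : T′ → V, put g·f = gγf. Here γ : T → T′ is the identity if T = T′, and otherwise the constant map at the chosen point. Numbering the arrows bijectively makes ℕ a computable semigroup.

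Consider a theory with two sorts. The first is ℕ, specified by Bergstra–Tucker with this product and with the finitely many operations and identities named in Step 2. The second is a set with an action c·x of the first, subject to (c·c′)·x = c·(c′·x).

Regard the product of the two sorts as a single sort, with the extra operation (c,x)∗(c′,x′) = (c,x′). This standard construction (compare [Ba]) gives a finitely based variety 𝒲. Its unary terms are the pairs of terms in c and x, one of each sort. Let M = M(𝒲). By (2.2), these pairs are the endomorphisms of the M-set I.

Send an arrow f of 𝒦 to the term (c,x) ↦ (0, f·x). A term of the first sort involves only c, and it becomes a numeral when c = 0. Distinct numerals act differently on the semigroup with a unit adjoined. Hence this embeds 𝒦 fully faithfully among the retracts of I.

Put UX(a) = Hom(a,X) for a ∈ 𝒜. Then US = S for S in 𝒦. As in paragraph (3), U preserves limits and colimits and has adjoints L and R with UL ≅ id ≅ UR.

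*Step 2: three generic diagrams.* Consider three computable sequences (D_k) of diagrams in 𝒦: the pushout squares of all spans, the coproduct cospans of all pairs of objects, and the arrows j_k.

In each case there are computable natural transformations θ_{k,i} : D_k → D_i with θ_{i,i} = id. For squares and arrows, and k ≠ i, take the constant maps determined by a point of the initial vertex of D_i. For cospans, take a constant map on each summand.

We include among the operations of the first sort the functions k ↦ D_k(α) and (k,i) ↦ θ_{k,i}(v). Here α and v run over the finitely many arrows and vertices of the three shapes. We also include the identities expressing functoriality and naturality, and the identities θ_{k,i}(v)·D_k(id_v) = θ_{k,i}(v).

For each sequence, the terms

D̂(α) : (c,x) ↦ (c, D_c(α)·x)

define a single diagram D̂ of retracts of I. It has two properties.

First, UD̂ = ⊔_k D_k. Indeed, the maps from a ∈ 𝒜 to D̂(v) are the terms (k, f·x), with k a numeral and f : a → D_k(v).

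Second, each D_i is a retract of D̂, by the terms (i, D_i(id_v)·x) and (0, θ_{c,i}(v)·x).

*Step 3: the theory.* Write ĵ : Ŝ → T̂ for the generic arrow. A model is an M-set X such that Hom(−,X) takes the generic square to a pullback and the generic cospan to a product, together with a section of Hom(T̂,X) → Hom(Ŝ,X).

The inverses of the two comparison bijections are a partial and a total binary operation, and the section is a unary operation. With (2.1), this gives a finite theory satisfying (i). Its category of models is locally presentable. The forgetful functor to M-sets preserves limits and filtered colimits, so it has a left adjoint.

Let X be a model. By the retract property, Hom(−,X) takes all pushouts and binary coproducts of 𝒦 to limits. Every finite presheaf is built from representables by these two operations. Hence Hom(S,X) → Hom(S,UX) is bijective for all S in 𝒦. Since each j_k is a retract of ĵ, the presheaf UX is fibrant.

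*Step 4: lifting the structure.* Let Y be a model, let E → UY be a fibration, and put Y′ = RE ×_{RUY} Y. By Step 2, U takes the generic square to a pushout and the generic cospan to a coproduct. So RE and RUY satisfy the two bijectivity conditions, and therefore Y′ does too.

Moreover Uĵ = ⊔ j_k is a trivial cofibration, so Y′ → Y has the right lifting property against ĵ. Suppose a submodel X ⊂ Y, possibly empty, has been lifted to Y′. Extend each map Ŝ → Y′ to T̂ as follows. If it lands in X, use the extension chosen in X. Otherwise lift the extension chosen in Y.

This is the analogue of (4.1). Taking Y = 1 gives (ii). The proofs of (4.2) and (4.3) now apply, with (1.3) replaced by the factorization into a weak equivalence and a fibration. They give the model structure and show that the unit is a weak equivalence. Since U creates the weak equivalences and all models are fibrant, (iii) follows. ◊

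**Corollary (5.3) :** *For every n ≤ ω, the homotopy theory of (∞,n)-categories is presented by the models of a finite theory as in (5.2), all of them fibrant.*

**Proof :** We use complete Segal Θ_n-spaces ([Re]; see [Lo] for n = ω). The category 𝒜 = Θ_n × Δ is effective. Take the projective model structure, localized at the Segal and completeness conditions.

These conditions are locality for an explicit sequence of maps between homotopy colimits of finite zigzags of representables. For completeness one uses the suspensions of the 3-simplex with its edges 02 and 13 collapsed [Re]. Mapping cylinders turn these maps into a computable sequence of projective cofibrations between finite presheaves.

Take for the j_k their pushout-products with the inclusions ∂Δ^q ⊂ Δ^q, together with the products of the horn inclusions by the objects of Θ_n. These are trivial cofibrations. The extension property for them says exactly that a presheaf is levelwise Kan and local. So (5.2) applies. ◊

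## Conclusion and proof of Theorem (0) :

We return to the monoid M of paragraph (3). The varieties are those of (3.1) and (3.3).

(i) The nerves are n-hypergroupoids by (3.2) and (3.4). Conversely, let H be an n-hypergroupoid. Proposition (4.1), with Y = 1, E = H and X empty, makes RH an algebra of 𝒱_n with nerve H.

(ii) The model structure is (4.2). The left adjoint of N is F_nL, and it preserves cofibrations. By (4.3) applied to A = LK, the unit K → NF_nLK is an n-equivalence. As all nerves are n-types, F_nL takes n-equivalences to weak equivalences, and a homomorphism is a weak equivalence as soon as its nerve is an n-equivalence. Since all algebras are fibrant, the adjunction is a Quillen equivalence.

(iii) The Hilbert cube ℍ = [0,1]^ℕ is an algebra of 𝒲⁺ with continuous operations. So for every space T, the set S(T) of continuous maps ℍ → T is a right M-set. The idempotent defining [q] cuts out of ℍ the simplex {1 ≥ t₁ ≥ … ≥ t_q ≥ 0}, with its usual operators. Hence NS(T) = Sing(T).

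Define the Poincaré algebra by Π_n(T) = F_nS(T). By (4.3) there is a natural n-equivalence Sing(T) → NΠ_n(T). For n-truncated T we thus have natural weak equivalences

T ← |Sing(T)| → |NΠ_n(T)|.

By (ii), X ↦ |NX| induces an equivalence of homotopy categories, so Π_n induces its inverse. In particular, for finite n, the homotopy category of 𝒱_n is equivalent to that of Tamsamani's n-groupoids [Ti].

Finally let T be a metrizable absolute neighbourhood retract, and let P be its space of paths, so that PS(T) = S(P). We use Borsuk's homotopy extension theorem [Hu]: for C closed in a metrizable space B, every map (B × {0}) ∪ (C × [0,1]) → T extends to B × [0,1].

A first application gives a continuous map λ : T × P → P such that λ(x,u) starts at x and λ(u(0),u) = u. On the closed subset {q = u} ∪ {p = q} of P³, put

m(p,q,q) = p,  m(p,p,u) = λ(p(0),u).

These formulas agree on the intersection. A second application extends m to P³ so that m(p,q,u) starts at p(0). Composition with m then satisfies (m1), (m2) and (m3). So S(T) is an algebra of 𝒱_∞ with nerve Sing(T). ◊

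## BIBLIOGRAPHICAL REFERENCES

**[Ba] M. Barr :** *The point of the empty set,* Cahiers Topologie Géom. Différentielle 13 (1972).

**[BC] R. Barton – J. Commelin :** *Model categories for o-minimal geometry,* arXiv:2108.11952.

**[Bo] J. Bourke :** *Equipping weak equivalences with algebraic structure,* arXiv:1712.02523.

**[BT] J. A. Bergstra – J. V. Tucker :** *Algebraic specifications of computable and semicomputable data types,* Theoret. Comput. Sci. 50 (1987).

**[CCHM] C. Cohen – T. Coquand – S. Huber – A. Mörtberg :** *Cubical type theory: a constructive interpretation of the univalence axiom,* arXiv:1611.02108.

**[CKP] A. Carboni – G. M. Kelly – M. C. Pedicchio :** *Some remarks on Maltsev and Goursat categories,* Appl. Categ. Structures 1 (1993).

**[DE] B. de Witt – L. Elliott :** *Finite presentability of Brin–Higman–Thompson monoids via free Jónsson–Tarski algebras,* arXiv:2303.16044.

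**[Gl] P. Glenn :** *Realization of cohomology classes in arbitrary exact categories,* J. Pure Appl. Algebra 25 (1982).

**[Hi] P. Hirschhorn :** *Model categories and their localizations,* AMS, 2003.

**[Hu] S.-T. Hu :** *Theory of retracts,* Wayne State University Press, 1965.

**[JP] M. Jibladze – T. Pirashvili :** *On Kan fibrations for Maltsev algebras,* arXiv:math/0106143.

**[JT] B. Jónsson – A. Tarski :** *On two properties of free algebras,* Math. Scand. 9 (1961).

**[Lo] F. Loubaton :** *Theory and models of (∞,ω)-categories,* arXiv:2307.11931.

**[Lu] J. Lurie :** *Higher topos theory,* Annals of Mathematics Studies 170, 2009.

**[My] J. P. May :** *Simplicial objects in algebraic topology,* Van Nostrand, 1967.

**[Ni] T. Nikolaus :** *Algebraic models for higher categories,* arXiv:1003.1342.

**[OA] OpenAI :** *The Grothendieck homotopy hypothesis via elementary expansions,* preprint, github.com/openai/math, 2026.

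**[Re] C. Rezk :** *A cartesian presentation of weak n-categories,* Geom. Topol. 14 (2010).

**[Sa] C. Sattler :** *Idempotent completion of cubes in posets,* arXiv:1805.04126.

**[Ti] Z. Tamsamani :** *Équivalence de la théorie homotopique des n-groupoïdes et celle des espaces topologiques n-tronqués,* arXiv preprint, July 1996.
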